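\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[letterpaper,left=2.5cm,right=2.5cm,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\strand}[2]{\draw[thick] (#1:1) .. controls (#1:0.5) and (#2:0.5) .. (#2:1);}
\newcommand{\topstrand}{\draw[white,line width=5pt] (-0.85,0)--(0.85,0); \draw[thick] (-1,0)--(1,0);}
\newcommand{\disk}[1]{\begin{tikzpicture}[scale=0.85,baseline=-0.5ex]
\draw[gray] (0,0) circle (1);
\foreach \ang/\lab in {180/W,135/N_1,90/N_2,45/N_3,0/E,315/S_3,270/S_2,225/S_1}
{\node at (\ang:1.3) {\scriptsize $\lab$};}
#1
\end{tikzpicture}}

\begin{document}

\title{A Short Proof of the Bracket Bound on Quadruple Crossing Number}
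\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadruple crossing number $q(K)$ of a knot or link $K$ is the least number of crossings needed to draw $K$ when four strands must run straight through every crossing. Adams proved that the span of the bracket polynomial of a nontrivial knot or non-splittable link is at most $16q(K)$. We give a short proof of this theorem. It treats all quadruple crossings alike, and it needs neither their skein relations nor an induction on the projection.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Triple}, Adams introduced knot projections in which every singular point is an \emph{$n$-crossing}, where $n$ strands at different heights run straight through a common point. He showed that all knots and links have such projections for each $n\ge 2$. The least number of $n$-crossings needed for $K$ is written $c_n(K)$, and we put $c(K)=c_2(K)$ and $q(K)=c_4(K)$.

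For knots and non-splittable links, Kauffman, Murasugi and Thistlethwaite \cite{Kau,Mur,Th} proved that the bracket polynomial satisfies $\spn\br{K}\le 4c(K)$. Adams obtained $\spn\br{K}\le 8c_3(K)$ in \cite{Triple} and
\[
\spn\br{K}\le 16\,q(K)
\]
in \cite[Theorem 3.3]{Quad}. In this paper, we give a simpler proof of the last inequality.

We know of two earlier proofs. The one in \cite{Quad} begins with the skein relations of the six types of quadruple crossing, each extracted from $64$ states. It then constructs states of highest and lowest degree, by rules that depend on the type, and bounds the number of their circles by induction on the number of crossings. The second is the case $n=4$ of the more general bound $\spn\br{K}\le(\lfloor n^2/2\rfloor+4n-8)c_n(K)$, proved for $n\ge3$ in \cite{Multi}. That proof also works with extreme states, and it controls the exponents in the skein relations through a series of lemmas on overstrands and arc surgeries.

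In Section 2, we split only the three lower strands of each quadruple crossing and leave the top strand intact. Whatever the type of the crossing, what remains is a single strand passing over either one arc or three. The classical degree estimate for the bracket applies to the resulting diagrams, so there are no new extreme states to find. Viewing a multi-crossing as an overstrand laid on the splits of a smaller one is an idea from \cite{Multi}.

In Section 3, we compare the all-$A$ state of one of these diagrams with the all-$B$ state of another. The tool is a form of the dual state lemma of \cite{Kau,Mur} that holds for an arbitrary pair of states and follows from one dimension count. It is in the spirit of Turaev's proof of the classical lemma \cite{Tur}, and the use of linear algebra mod $2$ to count state circles is familiar from the theory of circuit partitions (see, for instance, \cite{Tra}). The proof of the theorem assumes only the basic properties of the bracket recalled below.

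\section{Splitting the three lower strands}

In this section, we write the bracket of a quadruple crossing projection in terms of ordinary diagrams. Recall from \cite{Kau} that the bracket of an ordinary diagram $D$ is the nonzero Laurent polynomial
\[
\br{D}=\sum_s A^{a(s)-b(s)}(-A^2-A^{-2})^{|s|-1},
\]
where the state $s$ has $a(s)$ $A$-splits, $b(s)$ $B$-splits and $|s|$ circles. Its span, the highest exponent minus the lowest, depends only on the link. The bracket itself is unchanged by Reidemeister moves of Types II and III. In particular, it is unchanged when a simple arc lying over everything else in a disk slides across that disk.

Changing one $A$-split to a $B$-split lowers $a(s)-b(s)$ by $2$ and changes $|s|$ by $1$. This gives Kauffman's estimate: if $D$, connected or not, has $c$ crossings, all-$A$ state $s_A$ and all-$B$ state $s_B$, then every exponent $e$ in $\br{D}$ satisfies
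\begin{equation}\label{degree}
-c-2|s_B|+2\ \le\ e\ \le\ c+2|s_A|-2 .
\end{equation}

Surround an $n$-crossing by a small disk. A \emph{split} of the crossing is a set of $n$ disjoint arcs in the disk joining its $2n$ endpoints in pairs. To take the bracket of a projection with multi-crossings, we first perturb them into double crossings. The next lemma is a weak form of the triple crossing skein relation of \cite{Triple}, and we prove it directly.

\begin{lemma}\label{triple}
In the bracket, a triple crossing can be replaced by a sum of five splits with coefficients $A^{w_1},\dots,A^{w_5}$, where $|w_i-w_j|\le 4$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
The highest of the three strands has two of the other four endpoints on each side. Split the double crossing between the other two strands. One choice, with coefficient $A^{\varepsilon}$ where $\varepsilon=\pm1$, joins endpoints on the same side, and the highest strand slides clear of both arcs. The other choice, with coefficient $A^{-\varepsilon}$, gives two arcs that each pass once under the highest strand. Splitting these two crossings creates no closed curve, and gives the exponents $-\varepsilon+2,\,-\varepsilon,\,-\varepsilon,\,-\varepsilon-2$. All five exponents are within $2$ of $-\varepsilon$.
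\end{proof}

Now let $P$ be a quadruple crossing projection with $q$ crossings. In the disk around each crossing, slide the top strand aside, apply Lemma \ref{triple} to the other three, and slide the top strand back. We obtain
\begin{equation}\label{expand}
\br{P}=\sum_{\rho}A^{w(\rho)}\br{D_\rho},\qquad\text{with}\quad |w(\rho)-w(\rho')|\le 4q\quad\text{for all }\rho,\rho'.
\end{equation}
Here $\rho$ chooses one of the five terms at each crossing, and $w(\rho)$ is the sum of the chosen exponents. The ordinary diagram $D_\rho$ agrees with $P$ outside the disks. Inside each disk it consists of the top strand laid over three disjoint arcs, a tangle that we call an \emph{overpass}.

Draw the top strand horizontally from $W$ to $E$. From west to east, label the endpoints to its north $N_1,N_2,N_3$ and those to its south $S_1,S_2,S_3$. The number $k$ of lower arcs running from north to south is odd, so it is $1$ or $3$. We draw the overpass with exactly $k$ crossings, as in Figure \ref{fig}.

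\begin{figure}[ht]
\centering
\begin{tabular}{cccc}
 & overpass & all-$A$ split & all-$B$ split\\[2pt]
$k=3$ &
\disk{\strand{135}{225}\strand{90}{270}\strand{45}{315}\topstrand} &
\disk{\strand{180}{135}\strand{225}{90}\strand{270}{45}\strand{315}{0}} &
\disk{\strand{180}{225}\strand{135}{270}\strand{90}{315}\strand{45}{0}}\\
$k=1$ &
\disk{\strand{45}{225}\strand{135}{90}\strand{270}{315}\topstrand} &
\disk{\strand{180}{45}\strand{225}{0}\strand{135}{90}\strand{270}{315}} &
\disk{\strand{180}{225}\strand{45}{0}\strand{135}{90}\strand{270}{315}}
\end{tabular}
\caption{The overpass with $k=3$, and one of those with $k=1$.}\label{fig}
\end{figure}

At each crossing of an overpass, the $A$-split joins west to north and south to east, while the $B$-split joins west to south and north to east. Splitting all $k$ crossings in the same way therefore leaves just the following four arcs. When $k=1$, the subscripts will not matter and we omit them.
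\begin{equation}\label{arcs}
\begin{array}{c|c|c}
 & \text{all-$A$ split} & \text{all-$B$ split}\\ \hline
k=3 & WN_1,\ \ S_1N_2,\ \ S_2N_3,\ \ S_3E & WS_1,\ \ N_1S_2,\ \ N_2S_3,\ \ N_3E\\
k=1 & WN,\ \ NN,\ \ SS,\ \ SE & WS,\ \ NN,\ \ SS,\ \ NE
\end{array}
\end{equation}

For two splits $\sigma$ and $\tau$ of a quadruple crossing, let $\ell(\sigma,\tau)$ be the number of circles formed by gluing $\sigma$ to $\tau$ along their eight endpoints.

\begin{lemma}\label{local}
Let $\sigma$ be the all-$A$ split of an overpass with $k$ crossings, and let $\tau$ be the all-$B$ split of an overpass with $k'$ crossings and the same labeled endpoints. Then $k+k'+2\ell(\sigma,\tau)\le 8$.
\end{lemma}

\begin{proof}
We read the arcs from \eqref{arcs}. If $k=k'=1$, then $\sigma$ and $\tau$ join $W$ to different points, so $\ell\le3$. If $k\ne k'$, then $\sigma$ and $\tau$ have no arc in common, so each circle contains at least four endpoints and $\ell\le2$. If $k=k'=3$, they form the single circle $WN_1S_2N_3ES_3N_2S_1W$, so $\ell=1$.
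\end{proof}

\section{Quadruple crossing number and the span of the bracket}

In this section, we count state circles and prove the bound. A \emph{state} $s$ of a quadruple crossing projection is any choice of a split $s_x$ at each crossing $x$, and $|s|$ is the number of circles that result.

\begin{lemma}\label{dual}
Let $P$ be a connected quadruple crossing projection with $q\ge1$ crossings. Any two states $s$ and $t$ of $P$ satisfy
\[
|s|+|t|\le 2q+2+\sum_x \ell(s_x,t_x).
\]
\end{lemma}

\begin{proof}
Write $\ell_x=\ell(s_x,t_x)$, and regard $P$ as a connected graph with $q$ vertices and $4q$ edges. Its cycle space $Z$ consists of the labelings of the edges by $\mathbb Z/2$ such that the eight labels around each vertex sum to zero. It has dimension $4q-q+1=3q+1$.

Let $U$ be the space of labelings that are constant along each circle of $s$, and define $V$ in the same way from $t$. The circles of a state partition the edges, so $\dim U=|s|$ and $\dim V=|t|$. Both spaces lie in $Z$, because the labels around a vertex are equal in pairs.

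A labeling in $U\cap V$ has equal labels at the two ends of every arc of $s_x$ and of $t_x$. Its eight labels around $x$ are thus determined by $\ell_x$ values, one for each circle formed by $s_x$ and $t_x$. Order the vertices so that each one after the first shares an edge with an earlier one. At each vertex after the first, that edge has already fixed one of the $\ell_x$ values. Hence $\dim(U\cap V)\le 1+\sum_x(\ell_x-1)$, and
\[
|s|+|t|=\dim(U+V)+\dim(U\cap V)\le(3q+1)+1+\sum_x(\ell_x-1)=2q+2+\sum_x\ell_x .\qedhere
\]
\end{proof}

\begin{thm}[Adams \cite{Quad}]\label{main}
If $K$ is a nontrivial knot or a non-splittable link, then $\spn\br{K}\le16\,q(K)$.
\end{thm}

\begin{proof}
Take a quadruple crossing projection $P$ of $K$ with $q=q(K)$ crossings. By the hypothesis on $K$, it is connected and $q\ge1$. The highest exponent of $\br{P}$ occurs in some summand $A^{w(\rho)}\br{D_\rho}$ of \eqref{expand}, and the lowest occurs in some summand $A^{w(\rho')}\br{D_{\rho'}}$. Let $k_x$ and $k'_x$ be the numbers of crossings of $D_\rho$ and $D_{\rho'}$ in the disk around $x$. Let $s$ be the all-$A$ state of $D_\rho$ and $t$ the all-$B$ state of $D_{\rho'}$. By \eqref{arcs}, both are states of $P$. Then
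\begin{align*}
\spn\br{K}&\le 4q+\sum_x(k_x+k'_x)+2(|s|+|t|)-4 &&\text{by \eqref{degree} and \eqref{expand}}\\
&\le 8q+\sum_x\bigl(k_x+k'_x+2\ell(s_x,t_x)\bigr) &&\text{by Lemma \ref{dual}}\\
&\le 16q &&\text{by Lemma \ref{local}.}\qedhere
\end{align*}
\end{proof}

The bound used in \cite{Quad} to compute quadruple crossing numbers of alternating knots follows as it does there.

\begin{corollary}[Adams \cite{Quad}]
If $K$ is a nontrivial alternating knot or a non-splittable alternating link, then $q(K)\ge c(K)/4$.
\end{corollary}

\begin{proof}
Such a $K$ has $\spn\br{K}=4c(K)$ by \cite{Kau,Mur,Th}. Now apply Theorem \ref{main}.
\end{proof}

\end{document}
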